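\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\dif}{d}
\DeclareMathOperator{\tr}{trace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Hermitian and nearly K\"ahler metrics on the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We prove that no nearly K\"ahler metric on $S^6$ is Hermitian with respect to an integrable
complex structure. This extends the theorem of Blanchard and LeBrun from the round metric to the inhomogeneous
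metric of Foscolo and Haskins, and to every other nearly K\"ahler metric on $S^6$. It follows from a rigidity
result: on a complete strict nearly K\"ahler six-manifold which is not of constant curvature, any locally defined
orthogonal complex structure commutes with the given almost complex structure. We also enlarge the known
neighbourhood of the round metric which contains no Hermitian metric; in particular, we exclude all pointwise
strictly $4/7$-pinched metrics.}
\end{quote}

\section*{Introduction}

An \emph{orthogonal complex structure} on a Riemannian manifold $(M,g)$ is an integrable almost complex structure
with respect to which $g$ is Hermitian. A.~Blanchard \cite{Bla} and C.~LeBrun \cite{LeB} proved that the round
six-sphere has none, although it has many local ones. G.~Bor and L.~Hern\'andez-Lamoneda \cite{BorHer} extended this
to the metrics whose curvature operator is positive, with extreme eigenvalues satisfying
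$\lambda_{\max}<\tfrac75\lambda_{\min}$ (see \cite{Kru}, and \cite{Hopf} for the history of the subject).
Complex structures on $S^6$ have recently been constructed (see \cite{Alp}, \cite{Eng}). We do not use them,
but they give new weight to the problem of deciding which metrics on $S^6$ can be Hermitian
(cf.\ the first of the open problems in \cite{Hopf}).

The round metric is nearly K\"ahler, and L.~Foscolo and M.~Haskins \cite{FosHas} found that it is not the only
nearly K\"ahler metric on $S^6$. It is therefore natural to ask whether the Blanchard--LeBrun theorem holds for all
such metrics. As far as we know, this was open even for the Foscolo--Haskins metric. (The results of S.-S.~Chern
\cite{Bry} and N.~Daurtseva \cite{Dau} concern complex structures compatible with the K\"ahler form, rather than
with the metric.) The known arguments use either conformal flatness or a bound on the curvature, and neither is available
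for an arbitrary nearly K\"ahler metric. Moreover, there is no obstruction valid on all nearly K\"ahler six-manifolds,
since the nearly K\"ahler metrics of $\C P^3$ and of the flag manifold are Hermitian.

In this paper we answer the question in the affirmative. Our results are the following:

\begin{itemize}
\item on a complete strict nearly K\"ahler six-manifold $(M,g,I)$ which is not of constant curvature, any orthogonal
complex structure, defined on any open set, commutes with $I$ (Theorem \ref{thm:main});
\item no nearly K\"ahler metric on $S^6$ admits an orthogonal complex structure (Corollary \ref{cor:S6});
\item the constant $7/5$ of \cite{BorHer} can be replaced by $2+\sqrt3$, and no pointwise strictly $4/7$-pinched metric
on $S^6$ admits an orthogonal complex structure (Theorem \ref{thm:pinch}).
\end{itemize}

The last statement is proved in \S\ref{s:crit} by a short refinement of the method of \cite{BorHer}; it also covers
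the round metric. The rest of the paper is devoted to the first two. After some preliminaries (\S\ref{s:nk}), we show in
\S\ref{s:fol} that an orthogonal complex structure which does not commute with $I$ determines a totally geodesic
foliation by surfaces of constant curvature. This use of the Bianchi identity is in the spirit of the Riemannian
Goldberg--Sachs theorem (see \cite{ApoGau}). In \S\ref{s:focal} we show that completeness prevents the leaves from
having focal points, by adapting a technique from the theory of nullity foliations (see \cite{Fer}, \cite{Mal}).
In \S\ref{s:main} we attach to each leaf a plane quartic curve, prove that it is a double conic, and deduce a
contradiction.

\section{A non-existence criterion} \label{s:crit}

All manifolds are smooth and connected. We denote by $\ip{\cdot}{\cdot}$ the complex-bilinear extension of the
metric and by $\nabla$ the Levi-Civita connection. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
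$R(X,Y,Z,V)=\ip{R(X,Y)Z}{V}$. Skew-adjoint endomorphisms $A$ are identified with the two-forms $\ip{A\,\cdot}{\cdot}$.

Let $J$ be an orthogonal almost complex structure and let $F$ be its eigenbundle corresponding to $-{\rm i}$;
thus $F=F^\perp$. We recall the following well-known fact (see \cite{Gra-id}, \cite{OBrRaw}).

\begin{lem} \label{lem:int}
The following assertions are equivalent:

{\rm (i)} $J$ is integrable.

{\rm (ii)} $\nabla_XY\in\Gamma(F)$ for any $X,Y\in\Gamma(F)$.

\noindent
If they hold then $R$ vanishes whenever its four arguments are in $F$.
\end{lem}
\begin{proof}
If (i) holds then $\ip{\nabla_XY}{Z}$, with $X,Y,Z\in\Gamma(F)$, is symmetric in $X,Y$ and skew-symmetric in $Y,Z$,
so it is zero. This gives (ii). The converse and the last statement are immediate.
\end{proof}

The next two-form represents a multiple of the first Chern class. It is the pull-back, by the section $J$, of the form
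introduced on the twistor space by A.~Reznikov \cite{Rez}, up to a constant factor (cf.\ \cite{BorHer}, \cite{FinPan}).

\begin{prop}[cf.\ \cite{BorHer}] \label{prop:rho}
On any Hermitian manifold $(M,g,J)$ there exists a closed real two-form $\rho$ such that
\begin{equation} \label{e:rho}
\rho(X,JX)\geq\sum_jR(X,JX,JE_j,E_j)
\end{equation}
for any $X\in TM$, where $\{E_j,JE_j\}$ is an orthonormal basis.
\end{prop}
\begin{proof}
Let $e_j=(E_j-{\rm i}JE_j)/\sqrt2$ be a local unitary frame of $\overline F$. Then
$\gamma=\sum_j\ip{\nabla e_j}{\bar e_j}$ is the connection form of a unitary connection on $\det\overline F$.
Hence $\rho={\rm i}\dif\!\gamma$ is real, closed and globally defined. For $Z=(X-{\rm i}JX)/\sqrt2$ we have
\[
\rho(X,JX)=\dif\!\gamma(Z,\bar Z)=\sum_j\Bigl(R(Z,\bar Z,e_j,\bar e_j)
+\ip{\nabla_{\bar Z}e_j}{\nabla_Z\bar e_j}-\ip{\nabla_Ze_j}{\nabla_{\bar Z}\bar e_j}\Bigr)\,.
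\]
In the last two terms, the contributions of the $\overline F$-components of the $\nabla e_j$ add up to the trace of a
commutator, which is zero. By Lemma \ref{lem:int}, $\nabla_Ze_j$ has no $F$-component. What remains of these terms is
$\sum_j|(\nabla_{\bar Z}e_j)^F|^2\geq0$. Finally, $R(Z,\bar Z,e_j,\bar e_j)=R(X,JX,JE_j,E_j)$.
\end{proof}

Denote by $K_{\min}$, $K_{\max}$ the extreme sectional curvatures at a point, and by $\lambda_{\min}$, $\lambda_{\max}$
the extreme eigenvalues of the curvature operator $\mathcal R$ at that point.

\begin{thm} \label{thm:pinch}
Let $g$ be a Riemannian metric on $S^6$ such that, at each point, one of the following holds:

{\rm (a)} $K_{\min}>\tfrac47K_{\max}>0$,

{\rm (b)} $0<\lambda_{\max}<(2+\sqrt3)\,\lambda_{\min}$.

\noindent
Then $(S^6,g)$ admits no orthogonal complex structure.
\end{thm}
\begin{proof}
Suppose that $J$ is one. Let $X$ be a unit vector and take $E_1=X$ in \eqref{e:rho}. By Berger's inequality \cite{Ber},
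$|R(X_1,X_2,X_3,X_4)|\leq\tfrac23(K_{\max}-K_{\min})$ for any orthonormal $X_1,\dots,X_4$. Thus, in case (a),
\[
\rho(X,JX)\geq K_{\min}-\tfrac43(K_{\max}-K_{\min})>0\,.
\]
The right-hand side of \eqref{e:rho} is also equal to $\ip{\mathcal R\sigma}{\omega}$, where $\sigma=X\wedge JX$ and
$\omega=\sum_jE_j\wedge JE_j$. As $|\sigma|=\ip{\sigma}{\omega}=1$ and $|\omega|=\sqrt3$, in case (b) we get
\[
\rho(X,JX)\geq\tfrac12(\lambda_{\max}+\lambda_{\min})-\tfrac{\sqrt3}{2}(\lambda_{\max}-\lambda_{\min})>0\,.
\]
Hence $\rho(X,JX)>0$ for all $X\neq0$, and so $\rho$ is nondegenerate. But $S^6$ has no symplectic form.
\end{proof}

\begin{rem}
The improvement on \cite{BorHer} comes from the fact that no estimate is needed for the $(2,0)$-part of $\rho$.
The constant $4/7$ is the six-dimensional case of the pinching constant of \cite{Rez}. We do not know whether it can be
replaced by $1/4$ in Theorem \ref{thm:pinch}.
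\end{rem}

\section{Nearly K\"ahler six-manifolds and totally geodesic foliations} \label{s:nk}

An almost Hermitian manifold $(M,g,I)$ is \emph{nearly K\"ahler} if $(\nabla_XI)X=0$ for all $X$. In dimension six it is
called \emph{strict} if it is not K\"ahler. From now on, $(M,g,I)$ is a strict nearly K\"ahler six-manifold, and $E$ is
the eigenbundle of $I$ corresponding to ${\rm i}$. By \cite{Gra-nk}, $g$ is Einstein with positive scalar curvature,
which we normalize to be $30$. In particular, $g$ is real-analytic \cite{DeTKaz}. We shall use the following two standard facts.

\smallskip
(N1) \emph{If $X,Y\in\Gamma(E)$ then $\nabla_{\bar X}Y\in\Gamma(E)$. The $\overline E$-component of $\nabla_XY$ is a tensor
$X\times Y$, and $\ip{X\times Y}{Z}$ is a nowhere zero alternating three-form on $E$} (see \cite{Gra-nk}).

\smallskip
We put $\bar X\times\bar Y=\overline{X\times Y}$. Any local unit section $e_3$ of $E$ can be completed to a unitary frame with
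\begin{equation} \label{e:cross}
e_1\times e_2=\kappa\bar e_3\,,\qquad e_2\times e_3=\kappa\bar e_1\,,\qquad e_3\times e_1=\kappa\bar e_2\,,\qquad\kappa>0\,.
\end{equation}

(N2) \emph{We have $R=R_0+W$, where $R_0(X,Y)Z=\ip YZX-\ip XZY$ and the Weyl tensor $W$ takes values in $\mathfrak{su}(3)$.}

\smallskip
Indeed, $W$ is the curvature of the Riemannian cone over $M$, whose holonomy is contained in $G_2$ \cite{Bar}, and it annihilates
the radial vector. Thus $W$, viewed as a symmetric form on bivectors, annihilates $\Lambda^2E$, $\Lambda^2\overline E$ and
$\sum_je_j\wedge\bar e_j$. By the first Bianchi identity, if $X,Y,Z,V\in E$ then $W(X,\bar Y,Z,\bar V)$ is symmetric in $X,Z$ and
in $\bar Y,\bar V$. As $\nabla R_0=0$, the tensor $\nabla W$ satisfies the second Bianchi identity.

Let $L$ be an $I$-invariant distribution of real rank two, defined on an open set, and let $H=L^\perp$, oriented by $I$.
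We write $H^{\C}=H'\oplus H''$, with $H'\subseteq E$ and $H''\subseteq\overline E$.

\begin{defn}
We say that $L$ is \emph{special} if $W(v,\cdot,v',\cdot)=0$ for any $v,v'\in L$.
\end{defn}

\begin{lem} \label{lem:asd}
Suppose that $L$ is special. Then $W(v,v',\cdot,\cdot)=0$ for any $v,v'\in L$. Furthermore, for any $Y,Z\in T^{\C}M$, the restriction
of $W(\cdot,\cdot,Y,Z)$ to $H$ is anti-self-dual, and it is zero if its kernel contains a nonzero real vector.
\end{lem}
\begin{proof}
The first statement follows from the first Bianchi identity. Together with (N2), it shows that the restriction is of type $(1,1)$ and
trace-free, that is, anti-self-dual. Its real and imaginary parts are then anti-self-dual too, and a nonzero real anti-self-dual form
is nondegenerate.
\end{proof}

The \emph{conullity tensor} of $L$ is defined by $C_vX=(\nabla_Xv)^H$, for $v\in\Gamma(L)$ and $X\in H$. We extend it
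complex-linearly. Let $D$ be the connection on $L\oplus H$ obtained by projecting $\nabla$ onto the two summands.
If $L$ is totally geodesic then $D_v=\nabla_v$ for $v\in L$, and the definition of $R$ gives
\begin{align}
\bigl(R(v,X)v'\bigr)^H&=(D_vC)_{v'}X+C_{v'}C_vX\,,\label{e:ric}\\
\bigl(R(X,Y)v\bigr)^H&=(D_XC)_vY-(D_YC)_vX\,,\label{e:cod}
\end{align}
for any $v,v'\in L$ and $X,Y\in H$ (cf.\ \cite{Fer}).

\section{The foliation determined by an orthogonal complex structure} \label{s:fol}

Throughout this section, $J$ is an orthogonal complex structure on a connected open set $U\subseteq M$, and we assume that
\begin{equation} \label{e:hyp}
IJ\neq JI\quad\text{and}\quad W\neq0\quad\text{at each point of $U$.}
\end{equation}

The maximal isotropic subspaces $E$ and $\overline E$ belong to opposite families. Hence, after replacing $J$ by $-J$ if necessary,
$\dim(F\cap\overline E)$ is odd and $\dim(F\cap E)$ is even. If these dimensions add up to three then $J$ commutes with $I$.
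Therefore $F\cap\overline E$ is a line bundle and $F\cap E=0$.

After shrinking $U$, let $\bar e$ be a unit section of $F\cap\overline E$ and choose a frame $e_1,e_2,e_3=e$ satisfying \eqref{e:cross}.
Let $L$ be the real distribution with $L^{\C}=\C e\oplus\C\bar e$. Then $F=\C\bar e\oplus G$, where $G\subseteq H^{\C}$ is isotropic and
meets $H'$ and $H''$ trivially. Thus $G$ is spanned by
\begin{equation} \label{e:G}
X_1=\bar e_1+ue_2\,,\qquad X_2=\bar e_2-ue_1\,,
\end{equation}
for some nowhere zero complex function $u$.

\begin{lem} \label{lem:first}
The following assertions hold:

{\rm (i)} $W(\cdot,\bar e,\cdot,\bar e)=0$ and $W(\cdot,e,\cdot,e)=0$.

{\rm (ii)} $\nabla_{\bar e}\bar e\in\C\bar e$.

{\rm (iii)} $C_{\bar e}H'\subseteq H''$ and $C_{\bar e}|_G=\lambda\,\Id_G$, where $\lambda=-\kappa/u$ is nowhere zero.
\end{lem}
\begin{proof}
As $R_0$ vanishes on $F$, Lemma \ref{lem:int} shows that $W$ vanishes on $\Lambda^2F\times\Lambda^2F$. Modulo the bivectors annihilated by $W$, we have
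\[
X_1\wedge\bar e\equiv u\,e_2\wedge\bar e\,,\qquad X_2\wedge\bar e\equiv-u\,e_1\wedge\bar e\,,\qquad
X_1\wedge X_2\equiv-u\,e\wedge\bar e\,.
\]
This gives the first equality of (i), and the second is its conjugate.

The vector $\nabla_{\bar e}\bar e$ lies in $F$, and its $E$-component is $\bar e\times\bar e=0$. This proves (ii).

The inclusion in (iii) follows from (N1). By Lemma \ref{lem:int}, $C_{\bar e}$ preserves $G$. An element of $G$ is determined by its
$H'$-component, and the $H'$-components of $C_{\bar e}X_1$ and $C_{\bar e}X_2$ are $\bar e_1\times\bar e=-\kappa e_2$ and
$\bar e_2\times\bar e=\kappa e_1$. Comparing with \eqref{e:G} completes the proof.
\end{proof}

Put $p=(\nabla_e\bar e)^H$, which is a section of $H''$. By Lemma \ref{lem:first}(ii), $L$ is totally geodesic on an open set if and only if
$p$ vanishes there.

\begin{prop} \label{prop:special}
The distribution $L$ is special.
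\end{prop}
\begin{proof}
Define $h(X,Y)=W(X,Y,e,\bar e)$ for $X\in H'$ and $Y\in H''$. By (N2) and Lemma \ref{lem:first}(i), it suffices to prove that $h=0$.
The form $h$ is Hermitian, and it is trace-free because $W(e,\bar e,e,\bar e)=0$. So, if $h$ is not identically zero, it is nondegenerate
on some open set. We work on this set.

For $X,Y,Z\in E$, put $S(X,Y,Z)=W(X,\nabla_Z\bar e,Y,\bar e)$. This is symmetric in $X,Y$, and it involves only the $H''$-component of
$\nabla_Z\bar e$. Differentiating Lemma \ref{lem:first}(i) gives
\[
(\nabla_ZW)(X,\bar e,Y,\bar e)=-2S(X,Y,Z)\,.
\]
Also, $(\nabla_{\bar e}W)(Z,X,\cdot,\cdot)=0$, because $\nabla_{\bar e}$ preserves $E$. By the second Bianchi identity, $S$ is therefore totally symmetric.
For $X,Z\in H'$ we obtain, successively,
\begin{gather*}
h(X,p)=S(X,e,e)=S(e,e,X)=0\,,\\
h(X,C_{\bar e}Z)=S(X,e,Z)=S(X,Z,e)=W(X,p,Z,\bar e)=0\,.
\end{gather*}
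Thus $p=0$, so that $L$ is totally geodesic, and $C_{\bar e}$ vanishes on $H'$. By conjugation, $C_e$ vanishes on $H''$. From
Lemma \ref{lem:first}(iii) and (N1) we deduce that
\[
C_{\bar e}Y=\lambda Y+Y\times\bar e\qquad(Y\in H'')\,.
\]

Let $Y\in\Gamma(H'')$. Then $\nabla_eY\in\Gamma(H'')$, and $\nabla_e\bar e=\beta\bar e$ for some function $\beta$. By \eqref{e:ric},
\[
\bigl(R(e,Y)\bar e\bigr)^H=\nabla_e(\lambda Y+Y\times\bar e)-\beta\,C_{\bar e}Y-C_{\bar e}\nabla_eY\,.
\]
The $H''$-component of the right-hand side is
\[
\bigl(e(\lambda)-\beta\lambda\bigr)Y+e\times(Y\times\bar e)=\bigl(e(\lambda)-\beta\lambda+\kappa^2\bigr)Y\,.
\]
As $R_0(e,Y)\bar e=-Y$, it follows that $h(X,Y)=-W(e,Y,\bar e,X)$ is a multiple of $\ip XY$. Being trace-free, $h$ is zero, a contradiction.
\end{proof}

\begin{prop} \label{prop:geod}
The distribution $L$ is totally geodesic.
\end{prop}
\begin{proof}
Suppose that $p$ is nowhere zero on some open set. We use the Bianchi identity
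\begin{equation} \label{e:bianchi}
(\nabla_eW)(\bar e,X,\cdot,\cdot)+(\nabla_{\bar e}W)(X,e,\cdot,\cdot)+(\nabla_XW)(e,\bar e,\cdot,\cdot)=0\,.
\end{equation}
Evaluate it on $(\bar e,Y)$, with $Y\in E$, and compute each term by differentiating the equalities which say that $L$ is special.
The third term vanishes, and the first two give
\[
W(p,X,\bar e,Y)+W(\bar e,X,p,Y)=W(\bar p,X,\bar e,Y)\,.
\]
If $X\in E$, this says that $2W(p,X,\bar e,Y)=0$. If $X\in\overline E$, it says that $W(\bar p,X,\bar e,Y)=0$. Hence the nonzero real vector
$p+\bar p$ is in the kernel of $W(\cdot,\cdot,\bar e,Y)$. By Lemma \ref{lem:asd}, this two-form vanishes on $H$, and so it is zero, because $L$ is special.
Thus $W(v,\cdot,\cdot,\cdot)=0$ for all $v\in L$.

Now \eqref{e:bianchi} reduces to $W(p-\bar p,X,\cdot,\cdot)=0$. As ${\rm i}(p-\bar p)$ is real and nonzero, Lemma \ref{lem:asd} gives $W=0$,
contrary to \eqref{e:hyp}.
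\end{proof}

\section{Focal points of special foliations} \label{s:focal}

In this section, $L$ is a special totally geodesic distribution on an open set $U$. Equation \eqref{e:ric} then becomes
\begin{equation} \label{e:ric2}
(D_vC)_{v'}+C_{v'}C_v=-\ip v{v'}\,\Id_H\,.
\end{equation}
We start by solving it. Fix $x\in U$, consider the three-dimensional Euclidean space $V=\R\oplus L_x$, and define a linear map
\[
B:V\to{\rm End}(H_x)\,,\qquad B(s,v)=s\,\Id+C_v\,.
\]
Let $y=(\cos t,\sin t\;v)$, with $v\in L_x$ a unit vector and $t$ small. Put $\gamma(t)=\exp_x(tv)$ and $x(y)=\gamma(t)$.
Parallel transport along $\gamma$ identifies $H_{x(y)}$ with $H_x$. There is also an isometry $w\mapsto\hat w$ from $L_{x(y)}$ onto
$y^\perp\subseteq V$. It sends $\gamma'(t)$ to $(-\sin t,\cos t\;v)$, and it sends the parallel transport of any $v'\in L_x\cap v^\perp$ to $(0,v')$.
With these identifications,
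\begin{equation} \label{e:sol}
s\,\Id+C_w=B(sy+\hat w)\,B(y)^{-1}\qquad(s\in\C\,,\ w\in L^{\C}_{x(y)})\,.
\end{equation}
Indeed, it suffices to check this for $s=0$ and for the two parallel fields just described. For these, both sides solve \eqref{e:ric2} along $\gamma$
with the same initial values.

The real eigenvalues of the $C_v$ correspond to the focal points of the leaves. The next result is the only place where completeness is used.

\begin{prop} \label{prop:focal}
Suppose that $M$ is complete and that $W\neq0$ at each point of $U$. Then there is a dense open subset of $U$ on which no $C_v$, with $v\in L\setminus\{0\}$,
has a real eigenvalue.
\end{prop}
\begin{proof}
Let $N\subseteq U$ be the set of points at which $C_v$ has a real eigenvalue for some unit vector $v\in L$. It is closed in $U$, and we must show that it has no
interior points.

Let $x\in N$, with $C_vX_0=cX_0$, where $c\in\R$ and $X_0\in H_x\setminus\{0\}$. The geodesic $\gamma(t)=\exp_x(tv)$ is defined for all $t\in\R$.
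We identify the tangent spaces along it by parallel transport, and put
\[
B_t=\cos t\;\Id+\sin t\;C_v\,,\qquad f(t)=\cos t+c\sin t\,.
\]
Note that $f$ has a real zero. For small $t$, by \eqref{e:sol}, the endomorphism $C=C_{\gamma'(t)}$ is equal to $B_t'B_t^{-1}$. It commutes with $B_t$,
and $CX_0=\varphi X_0$, where $\varphi=f'/f$.

\smallskip
\emph{Step 1: $W(w,\cdot,\cdot,\cdot)=0$ for all $w\in L_x$.}
For $X,Y,Z\in H_x$, put $\nu_t(Z,X,Y)=W(\gamma'(t),Z,X,Y)$. This is a real-analytic function of $t\in\R$. For small $t$, since $L$ is special, we have
\[
(\nabla_XW)(\gamma',Z,Y,\gamma')=-W(CX,Z,Y,\gamma')-W(\gamma',Z,Y,CX)\,.
\]
Hence the second Bianchi identity, applied to $\gamma',X,Y$, gives
\begin{equation} \label{e:ode}
\begin{split}
\nu'(Z,X,Y)=&-\nu(Z,CX,Y)-\nu(Z,X,CY)\\
&+\nu(X,CY,Z)-\nu(Y,CX,Z)\,.
\end{split}
\end{equation}

Let $\eta_t(Y)=\nu_t(X_0,X_0,Y)$. By \eqref{e:ode}, $\eta'(Y)=-\varphi\,\eta(Y)-2\eta(CY)$. So the function $f(t)\,\eta_t(B_t^2Y)$ is constant for small $t$.
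It is analytic on $\R$ and vanishes where $f$ does, hence it is identically zero. Thus, for small $t$, we have $\eta_t=0$, and then $\nu_t(X_0,\cdot,\cdot)=0$ by Lemma \ref{lem:asd}.

By the first Bianchi identity, $\theta_t(Y,Z)=\nu_t(Z,X_0,Y)$ is therefore symmetric for small $t$. Now \eqref{e:ode} gives
$\theta'(Y,Z)=-2\varphi\,\theta(Y,Z)-\theta(CY,Z)$. So $f(t)^2\theta_t(B_tY,Z)$ is constant for small $t$ and, as before, it is zero. Hence $\theta_0=0$, and
Lemma \ref{lem:asd} shows that $\nu_0=0$. As $L$ is special, this means that $W(v,\cdot,\cdot,\cdot)=0$ at $x$. The same holds for $Iv$, because
$W(Iv,Z,\cdot,\cdot)=-W(v,IZ,\cdot,\cdot)$.

\smallskip
\emph{Step 2.} Suppose that $x$ is an interior point of $N$. By Step 1, $W(w,\cdot,\cdot,\cdot)=0$ for all $w\in L$ on a neighbourhood of $x$. For small $t$ and $X,Y\in H_x$,
the second Bianchi identity now gives
\[
(\nabla_{\gamma'}W)(X,Y,\cdot,\cdot)=-W(CX,Y,\cdot,\cdot)-W(X,CY,\cdot,\cdot)\,.
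\]
Thus $W_{\gamma(t)}(B_tX,B_tY,\cdot,\cdot)$ is constant for small $t$, and so for all $t$. Take $X=X_0$. As $B_tX_0=f(t)X_0$, the constant is zero.
Therefore $W(X_0,\cdot,\cdot,\cdot)=0$ at $x$, and Lemma \ref{lem:asd} gives $W_x=0$, a contradiction.
\end{proof}

We shall also need the following local result.

\begin{prop} \label{prop:conf}
Suppose that, on $U$, we have $C_v=\mu(v)\,\Id+A_v$, where $\mu\in\Gamma(L^*)$ and $A_v$ is skew-adjoint, self-dual and nonzero for any $v\in L\setminus\{0\}$.
Then $|\mu|^2$ is locally constant.
\end{prop}
\begin{proof}
Fix a point and a vector $v\in L$ at that point. For $X\in H$, put $\alpha(X)=(D_X\mu)(v)$ and $\sigma_X=(D_XA)_v$; the latter is a self-dual two-form.
As $R_0(X,Y)v=0$ for $X,Y\in H$, equation \eqref{e:cod} gives
\[
W(X,Y,v,Z)=\alpha(X)\ip YZ-\alpha(Y)\ip XZ+\sigma_X(Y,Z)-\sigma_Y(X,Z)
\]
for any $X,Y,Z\in H$. By the first Bianchi identity, the cyclic sum of $\sigma_X(Y,Z)$ is zero. Consequently,
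$W(\cdot,\cdot,v,Z)=\alpha\wedge Z^\flat-\sigma_Z$ on $H$. This form is anti-self-dual, by Lemma \ref{lem:asd}. So $\sigma_Z$ is the self-dual part of $\alpha\wedge Z^\flat$.
If $\{Z_j\}$ is an orthonormal basis of $H$, the vanishing of the cyclic sum now reads
\[
0=\sum_jZ_j^\flat\wedge\sigma_{Z_j}=\tfrac12\sum_jZ_j^\flat\wedge*(\alpha\wedge Z_j^\flat)=\tfrac32*\alpha\,.
\]
Hence $D_X\mu=0$, and so $X(|\mu|^2)=0$, for all $X\in H$.

On the other hand, $\ip{[X,Y]}v=-2\ip{A_vX}Y$ for $X,Y\in\Gamma(H)$. As $A_v\neq0$ for $v\neq0$, the sections of $H$ and their brackets span the tangent bundle.
The result follows.
\end{proof}

\section{Orthogonal complex structures on nearly K\"ahler six-manifolds} \label{s:main}

We can now prove the main result.

\begin{thm} \label{thm:main}
Let $(M,g,I)$ be a complete strict nearly K\"ahler six-manifold which is not of constant curvature. Then any orthogonal complex structure defined on an open subset of $M$
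commutes with $I$.
\end{thm}
\begin{proof}
Suppose that $J$ is an orthogonal complex structure which fails to commute with $I$ at some point. As $W$ is real-analytic and not identically zero, \eqref{e:hyp} holds on some
nonempty connected open set $U$. By Propositions \ref{prop:special} and \ref{prop:geod}, the distribution $L$ of \S\ref{s:fol} is special and totally geodesic.
By Proposition \ref{prop:focal}, after shrinking $U$, no $C_v$ with $v\in L\setminus\{0\}$ has a real eigenvalue.

Fix any $x\in U$ and let $V$ and $B$ be as in \S\ref{s:focal}. Then $\Delta=\det B$ is a quartic form which is positive on $V\setminus\{0\}$. In the complex projective plane
$P(V^{\C})$, let $Q$ be the conic of isotropic vectors, and let $\Sigma\subseteq\{\Delta=0\}$ be the algebraic set on which $B$ has rank at most two.

\smallskip
\emph{Step 1: $\Delta$ is the square of the equation of a smooth conic $\mathcal C\subseteq\Sigma$, and $\mathcal C\neq Q$.}
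Let $y\in V$ be a unit vector close to $(1,0)$. The vector $\bar e$ at $x(y)$ corresponds to an isotropic vector $\xi$ orthogonal to $y$. The line $\ell_y$ through $[y]$ and $[\xi]$
is the tangent to $Q$ at $[\xi]$. Its only real point is $[y]$, so distinct vectors $y$ give distinct lines.

By \eqref{e:sol}, we have $B(\xi-\lambda y)=(C_{\bar e}-\lambda\,\Id)B(y)$, where $C_{\bar e}$ and $\lambda$ are taken at $x(y)$. Lemma \ref{lem:first}(iii) shows that
$[\xi-\lambda y]\in\Sigma$. This point is not on $Q$, because $\lambda\neq0$. Thus each $\ell_y$ meets $\Sigma\setminus Q$. As a point lies on at most two tangents to $Q$, the set
$\Sigma\setminus Q$ is infinite. Hence $\Sigma$ contains an irreducible curve $\mathcal C\neq Q$.

All the $3\times3$ minors of $B$ vanish on $\mathcal C$, and so does $\dif\!\Delta$. Therefore the square of the equation of $\mathcal C$ divides $\Delta$. Now $\mathcal C$ is not a line, because every
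complex line contains a real point, whereas $\Delta$ has no real zeros. So $\mathcal C$ is a smooth conic, and the claim follows.

\smallskip
\emph{Step 2: the hypothesis of Proposition \ref{prop:conf} holds.}
The conics $\mathcal C$ and $Q$ have finitely many common tangents. Hence, for all but finitely many $y$, the line $\ell_y$ meets $\mathcal C$ in two distinct points $[\xi-\lambda y]$ and
$[\xi-\lambda'y]$. Both are in $\Sigma$. By \eqref{e:sol}, at $x(y)$ the endomorphism $C_{\bar e}$ has the distinct eigenvalues $\lambda$ and $\lambda'$, each with a two-dimensional
eigenspace. The eigenspace of $\lambda$ is $G$, so the image of $C_{\bar e}-\lambda'\Id$ is $G$.

As $C_{\bar e}H'\subseteq H''$, the $H'$-component of $(C_{\bar e}-\lambda'\Id)e_a$ is $-\lambda'e_a$, for $a=1,2$. By \eqref{e:G}, this determines $C_{\bar e}$ on $H'$, and then
$C_{\bar e}|_G=\lambda\,\Id_G$ determines it on $H''$. We find
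\begin{align*}
C_{\bar e}e_1&=(\lambda'/u)\,\bar e_2\,, & C_{\bar e}\bar e_1&=(\lambda+\lambda')\bar e_1+\lambda u\,e_2\,,\\
C_{\bar e}e_2&=-(\lambda'/u)\,\bar e_1\,, & C_{\bar e}\bar e_2&=(\lambda+\lambda')\bar e_2-\lambda u\,e_1\,.
\end{align*}
Thus $C_{\bar e}-\tfrac12(\lambda+\lambda')\Id$ is skew-adjoint, and its $(1,1)$-part is a multiple of $I|_H$; that is, it is self-dual. Taking real and imaginary parts, we obtain that each
$C_v$ at $x(y)$ is the sum of a multiple of the identity and a self-dual skew-adjoint endomorphism. By continuity the same is true at $x$, which was an arbitrary point of $U$.
So $C_v=\mu(v)\,\Id+A_v$ on $U$. Finally, $A_v\neq0$ for $v\neq0$, because $C_v$ has no real eigenvalue.

\smallskip
\emph{Step 3.} By Proposition \ref{prop:conf}, $|\mu|^2$ is locally constant. For $w\in L_{x(y)}$, equation \eqref{e:sol} gives
\[
4\mu(w)=\tr\bigl(B(\hat w)B(y)^{-1}\bigr)=(\dif\log\Delta)_y(\hat w)\,.
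\]
Hence the gradient of the restriction of $\log\Delta$ to the unit sphere of $V$ has constant length near $(1,0)$. This restriction is real-analytic on the whole sphere and has a critical point.
So its gradient is identically zero. Therefore $\Delta(y)=\ip yy^2$, that is, $\mathcal C=Q$. This contradicts Step 1, and the theorem is proved.
\end{proof}

\begin{cor} \label{cor:split}
Let $J$ be an orthogonal complex structure on a compact strict nearly K\"ahler six-manifold $(M,g,I)$. Then there is an orthogonal $I$-invariant decomposition $TM=L\oplus H$, with $L$ of real rank two,
such that $J$ or $-J$ is equal to $I$ on $L$ and to $-I$ on $H$.
\end{cor}
\begin{proof}
If $g$ has constant curvature then $M$, being orientable, is the round sphere. This is excluded by Theorem \ref{thm:pinch}. Hence, by Theorem \ref{thm:main}, $IJ$ is a self-adjoint involution
which commutes with $I$. Its eigenspaces form $I$-invariant subbundles. Neither is zero, because $I$ is not integrable.
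\end{proof}

\begin{cor} \label{cor:S6}
A compact nearly K\"ahler six-manifold with $b_2=0$ and nonzero Euler characteristic admits no orthogonal complex structure. In particular, no metric on $S^6$ which is conformal to a
nearly K\"ahler metric is Hermitian with respect to a complex structure.
\end{cor}
\begin{proof}
As $b_2=0$, the nearly K\"ahler structure is strict. If there were an orthogonal complex structure then, by Corollary \ref{cor:split}, the Euler class of $M$ would be the product of those of
$L$ and $H$. The Euler class of $L$ lies in $H^2(M,\R)=0$, so the Euler characteristic would vanish. For the last statement, note that the orthogonality of $J$ depends only on the conformal class.
\end{proof}

We conclude with examples which show that the hypotheses cannot be dropped.

\begin{exm}
1) The twistor spaces of $S^4$ and $\C P^2$, namely $\C P^3$ and the flag manifold, are nearly K\"ahler for the Eells--Salamon almost complex structure and a suitable metric. Their usual complex structures are
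obtained by reversing the sign of this structure along the fibres (see \cite{EelSal}). Thus the situation of Corollary \ref{cor:split} does occur.

2) By stereographic projection, any orthogonal complex structure on a tangent space of the round sphere extends to an integrable one on the complement of a point. So Theorem \ref{thm:main} fails in constant
curvature.

3) Let $(N^5,g_N)$ be a Sasaki--Einstein manifold which is not of constant curvature. The incomplete metric $\dif\!r^2+\sin^2\!r\;g_N$ on $(0,\pi)\times N$ is strict nearly K\"ahler \cite{FIMU}. It is conformal to the
K\"ahler cone over $N$, whose complex structure $J$ is therefore orthogonal. On the contact distribution, $I=\cos r\;J+\sin r\;J'$, where $J'$ is an orthogonal almost complex structure which anticommutes with $J$.
Hence $IJ\neq JI$, and Theorem \ref{thm:main} fails without completeness.
\end{exm}

\begin{rem}
We do not know whether the two twistor spaces are the only compact simply-connected strict nearly K\"ahler six-manifolds which admit an orthogonal complex structure.
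Nor do our arguments decide whether some other Einstein metric on $S^6$ can be Hermitian.
\end{rem}

\end{document}
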